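\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\OO{\mathcal{O}}
\def\ovk{\overline\kappa}
\def\dv{\operatorname{div}}
\def\ord{\operatorname{ord}}
\def\Supp{\operatorname{Supp}}

\begin{document}
\title[$\Q$-homology planes \'etale over the plane]{$\Q$-homology planes \'etale over the plane\\ and covers branched along polynomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

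\begin{abstract}
We prove that a smooth affine surface which is \'etale over $\C^2$ and whose boundary is a tree of rational curves is $\C^1$- or $\C^*$-ruled. In particular, no $\Q$-homology plane of general type is \'etale over $\C^2$. This follows from an extension of the main step of the Lin--Zaidenberg theorem to covers of any degree. If a cover of the plane is branched along polynomial curves and its ramification curve is locally irreducible, then its \'etale locus is not of general type.
\end{abstract}

\maketitle

The ground field is $\C$. All surfaces are irreducible.

\section{Main results}

In this paper a $\Q$-homology plane is a smooth surface with the rational cohomology of a point. Those which are not of (logarithmic) general type are classified, and all but three of them are $\C^1$- or $\C^*$-ruled. See \cite{Fuj}, \cite{Miy1}, and \cite{Pal} for the singular case. Those of general type are not classified.

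One reason for studying these surfaces is the Jacobian Conjecture. By Alp\"oge's example it fails in dimensions at least three (see \cite{Gao}), but it is open in dimension two. Topological approaches to the plane case often use only the homology of the source, or the fact that its boundary is a rational tree. This raises the question of which surfaces with these properties admit an \'etale morphism to $\C^2$. The question is part of Miyanishi's problem of determining the affine pseudo-coverings of the plane \cite[\S 2.5]{Miy2}. We show that all such surfaces are ruled.

Let $\varphi\colon S\to\C^2$ be an \'etale morphism from an affine surface. By Zariski's Main Theorem, $S$ is an open subset of the normalization $\pi\colon Z\to\C^2$ of the plane in the field $\C(S)$. The complement $R=Z\setminus S$ is a curve, possibly empty or reducible. A \emph{polynomial curve} is the image of a nonconstant morphism $\C^1\to\C^2$. A curve is \emph{locally irreducible} if it has one analytic branch at each of its points.

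\begin{theorem}\label{thm:main}
In the above situation assume that:
\begin{enumerate}[(a)]
\item every irreducible component of $\pi(R)$ is a polynomial curve,
\item $R$ is locally irreducible.
\end{enumerate}
Then $\ovk(S)\neq 2$, and $S$ is $\C^1$- or $\C^*$-ruled.
\end{theorem}

There is no restriction on the degree of $\varphi$, on the singularities of $\pi(R)$, or on the behavior at infinity. Conditions (a) and (b) hold whenever the boundary of $S$ is a rational tree.

\begin{theorem}\label{thm:planes}
Let $S$ be a smooth affine surface admitting an \'etale morphism to $\C^2$.
\begin{enumerate}[(1)]
\item If the boundary of $S$ is a rational tree, then $S$ is $\C^1$- or $\C^*$-ruled. In particular, $S$ is not a $\Q$-homology plane of general type.
\item If $S$ is a $\Z$-homology plane, then $S\cong\C^2$ or $\ovk(S)=1$.
\item $S$ is neither the Ramanujam surface nor a tom Dieck--Petrie surface (as defined in \S\ref{ssec:tDP}).
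\end{enumerate}
\end{theorem}

Every $\Z$-homology plane carries a nowhere vanishing exact $2$-form. Theorem \ref{thm:planes} says that for a plane of general type this form is never $df\wedge dg$ with $f,g$ regular. The proof uses no information on how such planes are constructed.

For finite covers we obtain the following statement.

\begin{theorem}\label{thm:covers}
Let $Z$ be a normal surface finite over $\C^2$. If the branch curve is a union of polynomial curves and the ramification curve is locally irreducible (for instance smooth), then $Z$ is birationally ruled.
\end{theorem}

These results do not decide the plane Jacobian Conjecture, because $\C^2$ is itself ruled. We also do not know whether some $\Z$-homology plane of Kodaira dimension one, other than those in \ref{thm:planes}(3), is \'etale over $\C^2$.

Let us compare this with earlier work. For $\deg\varphi=1$, Theorem \ref{thm:main} says that the complement of a disjoint union of curves homeomorphic to $\C$ is not of general type. This is known from the Abhyankar--Moh--Suzuki and Lin--Zaidenberg theorems \cite{LZ}. In the proof by Gurjar and Miyanishi \cite{GM} it comes from the logarithmic Bogomolov--Miyaoka--Yau inequality and the fact that $\chi(S)\leq 0$. That argument is not available here, since a $\Q$-homology plane has $\chi=1$. For $S=\C^2$, conditions (a) and (b) are standard, cf. \cite{Ore1}, \cite{Jel}. Several topological relaxations of the Jacobian Conjecture are known to fail, by examples of Kulikov \cite{Kul} and Orevkov \cite{Ore2}. Some affine-ruled $\Q$-homology planes have non-proper \'etale endomorphisms \cite{DP}.

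The proof compares two properties of the form $\theta=\varphi^*(x\,dy)$. If $S$ is of general type, vanishing theorems prevent $\theta$ from having a primitive along a certain part of the boundary (section \ref{sec:general}). Conditions (a) and (b) produce such a primitive (section \ref{sec:etale}). The twisted logarithmic de Rham complexes we use are those of Esnault and Viehweg \cite{EV}. The numbers $a(T)$ below appear in \cite{FJ} and \cite{Bor}. The idea that exactness of forms forces homogeneity goes back to K.~Saito's local theorem \cite{Sai}.

\section{Preliminaries}

\subsection{Divisors and smooth pairs}

A \emph{smooth pair} $(X,D)$ consists of a smooth projective surface and a reduced snc-divisor. It is a \emph{completion} of $S=X\setminus D$, with \emph{boundary} $D$, and $\ovk(S)=\kappa(K_X+D)$. The boundary is a \emph{rational tree} if its components are rational and its dual graph is a tree. This does not depend on the completion. A surface is $\C^1$-ruled (resp. $\C^*$-ruled) if it has a morphism onto a smooth curve with general fiber $\C^1$ (resp. $\C^*$).

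We write a $\Q$-divisor as $P=P_+-P_-$, where $P_+$ and $P_-$ are effective and have no common components.

\begin{lemma}\label{lem:positive}
If $P$ is nef and big, then $\Supp P_+$ is connected and its intersection matrix is not negative definite.
\end{lemma}

\begin{proof}
For a component $T$ of $P_+$ we have $P_+\cdot T=P\cdot T+P_-\cdot T\geq0$, so $P_+$ is nef. It is big because $P_+\geq P$. Hence $P_+^2>0$.

Suppose $P_+=Q_1+Q_2$, where the $Q_i$ are nonzero, effective and disjoint. Then $Q_i^2=Q_i\cdot P_+\geq0$, and we may assume $Q_1^2>0$. As $Q_1\cdot Q_2=0$, the Hodge index theorem gives $Q_2^2<0$, a contradiction.
\end{proof}

\subsection{Orders of $2$-forms}

For a nonzero rational $2$-form $\omega$ and a prime divisor $T$ put
$$a(T)=a_\omega(T)=1+\ord_T\omega .$$
The following facts are checked in local coordinates.

\begin{lemma}\label{lem:orders}
Let $(X,D)$ be a smooth pair with $\Supp\dv\omega\subseteq D$.
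\begin{enumerate}[(i)]
\item The exceptional curve of a blow-up at a smooth point of $D$ lying on a component $T$ has $a=a(T)+1$. If the center is a common point of components $T$ and $T'$, it has $a=a(T)+a(T')$.
\item If $\sigma\colon X'\to X$ is birational and $(X',D')$ is a smooth pair with $D'\supseteq\sigma^{-1}(D)$, then $\sigma^*(\dv\omega+D)\leq\dv\sigma^*\omega+D'$.
\item If a generically finite morphism $f\colon X'\to X$ maps a curve $T'$ onto a curve $T$ with ramification index $e$, then $a_{f^*\omega}(T')=e\,a_\omega(T)$.
\end{enumerate}
\end{lemma}

\subsection{Vanishing and structure theorems}

We use the theorems of Kawamata--Viehweg and Bogomolov--Sommese in the following form (see \cite[\S\S5--6]{EV}).

\begin{proposition}\label{prop:vanishing}
Let $(X,D)$ be a smooth pair, let $P$ be a nef and big $\Q$-divisor supported in $D$, and put $L=\lceil P\rceil$. Then
$$H^1(X,\OO_X(-L))=0\quad\text{and}\quad H^0(X,\Omega^1_X(\log D)(-L))=0.$$
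\end{proposition}

We also need two results on open surfaces. The first is due to Fujita, Miyanishi--Sugie and Kawamata (see \cite[Chapters 2, 3]{Miy1}), and the second to Kawamata \cite{Kaw}.

\begin{proposition}\label{prop:structure}
Let $S$ be a smooth affine surface.
\begin{enumerate}[(i)]
\item If $\ovk(S)=-\infty$, then $S$ is $\C^1$-ruled. If $\ovk(S)=1$, then $S$ is $\C^*$-ruled.
\item If $S\to\Gamma$ is a dominant morphism to a smooth curve with irreducible general fiber $F$, then $\ovk(S)\geq\ovk(F)+\ovk(\Gamma)$.
\end{enumerate}
\end{proposition}

\section{Surfaces of general type}\label{sec:general}

In this section $(X,D)$ is a smooth pair, $\theta$ is a regular algebraic $1$-form on $X\setminus D$, and $\omega=d\theta\neq0$. Sheaves are taken in the analytic topology.

\subsection{Primitives along the boundary}

Let $T$ be a component of $D$. A meromorphic $p$-form \emph{vanishes along $T$} if at general points of $T$ it is a section of $\Omega^p_X(\log T)(-T)$. For $p=0,1$ this means that the form is holomorphic there and its pull-back to $T$ is zero.

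\begin{definition}\label{def:exact}
Let $B\leq D$ be a reduced divisor. The form $\theta$ is \emph{exact along $B$} if there are open sets $U_\alpha\subseteq X$ covering $B$ and meromorphic functions $h_\alpha$ on $U_\alpha$, with poles in $D$, such that all $\theta-dh_\alpha$ and all $h_\alpha-h_\beta$ vanish along the components of $B$.
\end{definition}

\subsection{The obstruction}

\begin{proposition}\label{prop:nonexact}
Let $P$ be a nef and big $\Q$-divisor supported in $D$, such that $P\leq\dv\omega+D$. Then $\theta$ is not exact along $B=\Supp P_+$.
\end{proposition}

\begin{proof}
Put $L=\lceil P\rceil$. Its coefficients are at least $1$ on $B$ and at most $0$ on $D-B$. Consider the following complexes, each with the exterior derivative:
$$\mathcal K=\Omega^\bullet_X(\log D)(-L)\ \subseteq\
\mathcal K'=\Omega^\bullet_X(\log D)(-B)(*(D-B))\ \subseteq\
\mathcal M=\Omega^\bullet_X(*D).$$
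Here $*$ allows poles of any finite order. Thus $\mathcal K'$ consists of the sections of $\mathcal M$ which vanish along all components of $B$. Since $\dv\omega+D$ is integral, we have $L\leq\dv\omega+D$. So $\omega$ is a global section of $\mathcal K^2$.

\smallskip
\emph{Step 1. The class of $\omega$ in $\HH^2(X,\mathcal K)$ is nonzero.}
In the spectral sequence $E_1^{p,q}=H^q(X,\mathcal K^p)$, the only differentials arriving at $(2,0)$ start at $(1,0)$ and $(0,1)$. Both $E_1^{1,0}$ and $E_1^{0,1}$ vanish by \ref{prop:vanishing} and GAGA. Hence $H^0(X,\mathcal K^2)\to\HH^2(X,\mathcal K)$ is injective.

\smallskip
\emph{Step 2. The inclusion $\mathcal K\subseteq\mathcal K'$ is a quasi-isomorphism} (cf. \cite[\S2]{EV}).
The complexes agree off $D$. At a point $x\in D$ choose coordinates $z_1,z_2$ in which $D$ is $z_1=0$ or $z_1z_2=0$. Expand forms in Laurent series with respect to the logarithmic basis.

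Let $\{z_j=0\}$ be a branch of $D$. Contraction with $\xi_j=z_j\partial/\partial z_j$ preserves every complex defined by lower bounds on the exponents along branches of $D$. By Cartan's formula, the Lie derivative along $\xi_j$ is null-homotopic on such complexes and on their quotients by one another. It multiplies a term with $z_j$-exponent $m$ by $m$. If the exponent $0$ does not occur, it is invertible, since division by $m$ preserves convergence. The complex is then exact.

If $x\in B$, take $\{z_j=0\}\subseteq B$. All $z_j$-exponents in $\mathcal K_x$ and $\mathcal K'_x$ are positive, so both complexes are exact.

If $x\notin B$, then $\mathcal K'_x=\mathcal M_x$ and $L\leq0$ near $x$. Pass from $\mathcal K_x$ to $\mathcal M_x$ by allowing arbitrary poles along one branch of $D$ at a time. In each successive quotient only negative exponents of the corresponding coordinate occur. So these quotients are exact.

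\smallskip
\emph{Step 3.} By the first two steps, $[\omega]\neq0$ in $\HH^2(X,\mathcal K')$. Put $\mathcal Q=\mathcal M/\mathcal K'$; this complex is supported on $B$. The image $\overline\theta\in H^0(X,\mathcal Q^1)$ of $\theta$ is closed. The connecting homomorphism $\HH^1(X,\mathcal Q)\to\HH^2(X,\mathcal K')$ sends its class to $\pm[\omega]$, so $[\overline\theta]\neq0$.

If $\theta$ were exact along $B$, the functions $h_\alpha$ would glue to a global section $\overline h$ of $\mathcal Q^0$ with $d\overline h=\overline\theta$. This would give $[\overline\theta]=0$, a contradiction.
\end{proof}

\section{Surfaces \'etale over the plane}\label{sec:etale}

Let $S$, $\varphi$, $Z$, $\pi$ and $R$ be as in section 1, and assume condition (a). Let $\Delta_1,\ldots,\Delta_n$ be the components of $\pi(R)$, with normalizations $\nu_i\colon\C^1\to\Delta_i$. Put
$$\theta=\varphi^*(x\,dy),\qquad\omega=d\theta=\varphi^*(dx\wedge dy).$$
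Since $\varphi$ is \'etale, $\omega$ has no zeros on $S$. The numbers $a(T)$ refer to $dx\wedge dy$ on the target and to $\omega$ on the source.

\subsection{A completion of the target}

\begin{lemma}\label{lem:target}
There is a completion $(Y,E)$ of $\C^2$, dominating $\PP^2$, such that:
\begin{enumerate}[(i)]
\item every component of $E$ has $a\leq0$,
\item the closure $\overline\Delta_i$ meets $E$ in a single point $q_i$, which is a smooth point of $E$ lying on a component with $a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a point of the boundary \emph{good} if it is a smooth point on a component with $a=0$. Start with $\PP^2$, where the line at infinity has $a=-2$, and blow up only boundary points which are not good. By \ref{lem:orders}(i) two properties are preserved: all components have $a\leq0$, and no two components with $a=0$ meet. Good points remain good.

The curve $\Delta_i$ has one branch at infinity. Blow up the center of this branch as long as it is not good. This process stops. Otherwise, after finitely many steps the branch would meet the boundary transversally at a smooth point. Each later step would then raise by one the value of $a$ on the component met by the branch, so the value $0$ would be reached. Now do this for $i=1,\ldots,n$ in turn.
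\end{proof}

The points $q_i$ need not be distinct, and $\overline\Delta_i$ may be singular at $q_i$. We extend $\nu_i$ to $\PP^1\to Y$, so that $\nu_i(\infty)=q_i$.

\begin{lemma}\label{lem:local}
Let $q\in\{q_1,\ldots,q_n\}$, and let $(s,t)$ be local coordinates centered at $q$ with $E=\{s=0\}$. Near $q$ we can write
$$x\,dy=dg_q+\theta_q,\qquad\theta_q=b\,\frac{ds}{s},$$
where $g_q$ is meromorphic with poles in $E$, $b$ is holomorphic, and $b(q)=0$.
\end{lemma}

\begin{proof}
Since $a=0$, we have $dx\wedge dy=\epsilon\,\frac{ds}{s}\wedge dt$ with $\epsilon$ holomorphic. Put $b=-\int_0^t\epsilon(s,t')\,dt'$. Then $b(q)=0$ and $d\theta_q=dx\wedge dy$. So $x\,dy-\theta_q$ is a closed meromorphic form on a bidisc, with poles in $\{s=0\}$. It therefore equals $dg_q+c\,ds/s$ for some $g_q$ and some $c\in\C$.

Choose $i$ with $q_i=q$, pull back by $\nu_i$, and take residues at $\infty$. The form $\nu_i^*(x\,dy)$ is the differential of a polynomial, so it has no residue. Neither has $\nu_i^*dg_q$. The form $\nu_i^*\theta_q$ is holomorphic, because $b(q)=0$. The residue of $\nu_i^*(ds/s)$ is positive. Hence $c=0$.
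\end{proof}

Fix $g_q$ and $\theta_q$ for each $q$. Let $H_i$ be a polynomial with $dH_i=\nu_i^*(x\,dy)$. The function $H_i-g_{q_i}\circ\nu_i$ has the holomorphic differential $\nu_i^*\theta_{q_i}$, so it is holomorphic at $\infty$. We choose the constant term of $H_i$ so that
\begin{equation}\label{eq:normalization}
(H_i-g_{q_i}\circ\nu_i)(\infty)=0.
\end{equation}

The morphism $\pi$ lifts to a morphism from the normalization $R^\nu$ of $R$ to the disjoint union of the normalizations of the $\Delta_i$. The polynomials $H_i$ thus define a function on $R^\nu$. We will use condition (b) only through the following consequence.
\begin{itemize}
\item[(b$'$)] This function takes equal values at points of $R^\nu$ lying over the same point of $R$.
\end{itemize}
Under (b$'$) the function descends to a continuous function $H\colon R\to\C$.

\subsection{Construction of a primitive}

Let $(X,D)$ be a completion of a nonempty open subset of $S$ such that $\varphi$ extends to a morphism $f\colon X\to Y$. Then $f^{-1}(E)\subseteq D$. On $X^\circ=f^{-1}(\C^2)$ we have $f=\pi\circ\rho$, where $\rho\colon X^\circ\to Z$ is proper and birational.

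\begin{proposition}\label{prop:exact}
Assume \emph{(a)} and \emph{(b$'$)}. Let $B\leq D$ be a connected reduced divisor such that:
\begin{enumerate}[(i)]
\item every component of $B$ has $a>0$,
\item the intersection matrix of $B$ is not negative definite,
\item $\rho(B\cap X^\circ)\subseteq R$.
\end{enumerate}
Then $\theta$ is exact along $B$.
\end{proposition}

\begin{proof}
By (i), \ref{lem:orders}(iii) and \ref{lem:target}(i), no component of $B$ dominates a component of $E$. By (iii), each component is therefore either contracted by $f$ or mapped onto some $\overline\Delta_i$. The curves contracted by a generically finite morphism have a negative definite intersection matrix, so by (ii) some component is not contracted. Since $B$ is connected, $f(B)$ is a union of some of the curves $\overline\Delta_i$. In particular,
$$f(B)\cap E\subseteq\{q_1,\ldots,q_n\}.$$
So every component $T$ of $B$ either meets $X^\circ$ or is contracted to one of the points $q_i$.

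Suppose $T$ meets $X^\circ$. Then $H\circ\rho$ is holomorphic on $T\cap X^\circ$, and its differential is the pull-back of $\theta$. Indeed, if $T$ is contracted, then $\rho$ is constant on it and both differentials are zero. Otherwise $f|_T=\nu_i\circ\psi_T$ for some $i$ and some morphism $\psi_T\colon T\to\PP^1$, and $H\circ\rho=H_i\circ\psi_T$.

For each point $p\in B$ we now define a function $h_p$ on a small neighborhood of $p$, meeting only those branches of $B$ which pass through $p$.

\smallskip
\emph{Case 1: $p\in X^\circ$.} Near $p$ the function $H\circ\rho$ is continuous on $B$ and holomorphic on each branch. Since $B$ has normal crossings, it extends to a holomorphic function $h_p$. The form $\theta-dh_p$ is holomorphic and pulls back to zero on each branch.

\smallskip
\emph{Case 2: $f(p)=q\in\{q_1,\ldots,q_n\}$.} Define a function on each branch $T$ of $B$ at $p$ as follows. If $f(T)=q$, take $0$. If $f(T)=\overline\Delta_i$, then $q=q_i$ and $\psi_T(p)=\infty$, and we take
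$$(H_i-g_q\circ\nu_i)\circ\psi_T.$$
By \eqref{eq:normalization} these functions are holomorphic and vanish at $p$. So they have a common holomorphic extension $G$. Put $h_p=g_q\circ f+G$. Then
$$\theta-dh_p=f^*\theta_q-dG.$$
On a branch which is not contracted, $h_p$ restricts to $H\circ\rho$, so this form vanishes along it. On a branch $T$ contracted to $q$, both $G$ and $b\circ f$ are zero, while $f^*(ds/s)$ is logarithmic. Hence $dG$ and $f^*\theta_q$ both vanish along $T$.

\smallskip
It remains to compare these functions. If $T$ meets $X^\circ$, every $h_p$ is holomorphic at general points of $T$ and restricts there to $H\circ\rho$. If $f(T)=q$, every $h_p-g_q\circ f$ vanishes along $T$. In both cases the differences $h_p-h_{p'}$ vanish along $T$.
\end{proof}

\subsection{The Kodaira dimension and the ruling}

Condition (b) says that $R^\nu\to R$ is bijective, so it implies (b$'$). Theorem \ref{thm:main} is therefore a special case of the next result.

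\begin{theorem}\label{thm:general}
If \emph{(a)} and \emph{(b$'$)} hold, then $\ovk(S)\neq2$, and $S$ is $\C^1$- or $\C^*$-ruled.
\end{theorem}

\begin{proof}
Choose a completion $(X_0,D_0)$ of $S$ on which $\varphi$ extends to a morphism to $Y$. The divisor
$$A=\dv\omega+D_0$$
is supported in $D_0$ and is linearly equivalent to $K_{X_0}+D_0$. The proper birational morphism $X_0^\circ\to Z$ is the identity on $S$. Hence the inverse image of $S$ is $S$, and $D_0\cap X_0^\circ$ is mapped into $R$.

Suppose $\ovk(S)=2$. By Kodaira's lemma there is an effective $\Q$-divisor $N$ such that $A-N$ is ample. Let $\sigma\colon X\to X_0$ be a sequence of blow-ups over $D_0\cup\Supp N$ such that the reduced inverse image $D$ of this curve is an snc-divisor. Then $P=\sigma^*(A-N)$ is nef, big and supported in $D$. By \ref{lem:orders}(ii),
$$P\leq\sigma^*A\leq\dv\sigma^*\omega+D.$$

Put $B=\Supp P_+$. The first inequality gives $B\subseteq\sigma^{-1}(D_0)$, so $\rho(B\cap X^\circ)\subseteq R$. The two inequalities together show that all components of $B$ have $a>0$. By \ref{lem:positive}, $B$ is connected and is not negative definite. Thus $\theta$ is exact along $B$ by \ref{prop:exact}. This contradicts \ref{prop:nonexact}.

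By \ref{prop:structure}(i) it remains to find a ruling when $\ovk(S)=0$. In this case, for some $m>0$ there is a nonzero regular function $u$ on $S$ with $\dv u+mA\geq0$. Some component of $D_0$ dominates the line at infinity of $\PP^2$, and it has $a<0$ by \ref{lem:orders}(iii). So $A$ is not effective, and $u$ is not constant.

Let $C$ be the reduced closure in $X_0$ of $\{u=0\}\subseteq S$, and put $S'=S\setminus C$. Since $C\leq\dv u+mA$, we have
$$\ovk(S')\leq\kappa(K_{X_0}+D_0+C)\leq\kappa((m+1)A)=0.$$
Factor $u$ as $S\to\Gamma\to\C^1$, where $\Gamma$ is a smooth curve and the first morphism is surjective with irreducible general fiber $F$. The image of $S'$ in $\Gamma$ dominates $\C^*$, so it has $\ovk\geq0$. Applying \ref{prop:structure}(ii) to $S'$ gives $\ovk(F)\leq0$. As $F$ is affine, it is $\C^1$ or $\C^*$.
\end{proof}

\section{Corollaries}

\subsection{Rational trees and $\Q$-homology planes}

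\begin{lemma}\label{lem:tree}
If the boundary of $S$ is a rational tree, then $R$ is a disjoint union of injective images of $\C^1$. In particular, \emph{(a)} and \emph{(b)} hold.
\end{lemma}

\begin{proof}
Take a completion $(X,D)$ of $S$ on which $\varphi$ extends to a morphism to $\PP^2$. Let $D_\infty\leq D$ be the reduced inverse image of the line at infinity. It is connected by \ref{lem:positive}. The proper birational morphism $\rho\colon X\setminus D_\infty\to Z$ has connected fibers, and $\rho^{-1}(R)=D\setminus D_\infty$.

Let $M$ be a connected component of the divisor $D-D_\infty$. Since $D$ is a tree, $M$ meets $D_\infty$ in exactly one point. Let $T$ be the component of $M$ containing that point, so that $T\setminus D_\infty\cong\C^1$. The other components of $M$ are complete curves mapped to the affine surface $Z$, so they are contracted to points of $\rho(T\setminus D_\infty)$.

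The morphism $\rho$ is injective on $T\setminus D_\infty$, because a connected fiber meeting $T$ twice would give a loop in $D$. Connectedness of the fibers also shows that different $M$ have disjoint images.
\end{proof}

\begin{proof}[Proof of \ref{thm:planes}(1), (2)]
The first assertion of (1) follows from \ref{lem:tree} and \ref{thm:main}. The second follows because a $\Q$-homology plane is affine and its boundary is a rational tree \cite[\S2]{Fuj}. For (2), recall that the only $\Z$-homology plane with $\ovk\leq0$ is $\C^2$ (see \cite{Fuj}, \cite[\S3.4]{Miy1}).
\end{proof}

\subsection{The tom Dieck--Petrie surfaces}\label{ssec:tDP}

For coprime integers $k>l\geq2$, the surface
$$S=\Big\{\frac{(1+x_1w)^k-(1+x_2w)^l}{w}=1\Big\}\subseteq\C^3$$
is smooth and contractible, and $\ovk(S)=1$ \cite{tDP}. Theorem \ref{thm:main} does not exclude these surfaces, but Proposition \ref{prop:exact} does.

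\begin{proof}[Proof of \ref{thm:planes}(3)]
The Ramanujam surface \cite{Ram} is a $\Z$-homology plane of general type, so it is covered by (1).

Let $S$ be as above, and put $u=1+x_1w$ and $v=1+x_2w$. Then $w=u^k-v^l$, and $(u,v)$ identifies $S\setminus\{w=0\}$ with $\C^2\setminus\{u^k=v^l\}$. The curve $\{w=0\}\subseteq S$ is the line $kx_1-lx_2=1$, and $(w,x_2)$ are local coordinates along it. Modulo $w$ we have
$$l\,u\,dv-k\,v\,du\equiv-dw,\qquad\frac{du\wedge dv}{w}\equiv\frac1k\,dw\wedge dx_2.$$
Hence the form
$$\theta_1=\frac{l\,u\,dv-k\,v\,du+dw}{w}$$
is regular on $S$, and its differential $d\theta_1=(k+l-kl)\,du\wedge dv/w$ has no zeros.

Suppose $\varphi\colon S\to\C^2$ is \'etale. Conditions (a) and (b) hold by \ref{lem:tree}. Since $S$ is contractible, its units are constant and its closed regular $1$-forms are exact. So $\theta=c\,\theta_1+dh$ for some $c\in\C^*$ and some regular function $h$.

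Let $V$ be a smooth toric completion of the $(u,v)$-plane whose fan contains the ray $(-l,-k)$, and let $W$ be the corresponding curve. The boundary $B_0=V\setminus\C^2$ is connected and is not negative definite. The component with primitive vector $(r_1,r_2)$ has
$$a=r_1+r_2-\min(kr_1,lr_2).$$
This function is linear on the cone spanned by $(-l,-k)$ and $(1,0)$, and on the cone spanned by $(-l,-k)$ and $(0,1)$. It takes the positive values $kl-k-l$, $1$ and $1$ at these three vectors. So $a>0$ on $B_0$. The closure $C$ of $\{u^k=v^l\}$ has $a=0$ and meets $B_0$ transversally at one point of $W$. By \ref{lem:orders}(i), all exceptional curves over $B_0$ also have $a>0$.

Blow up over $B_0\cup C$ to get a completion $(X,D)$ of $S\setminus\{w=0\}$ on which $\varphi$ extends to a morphism to $Y$. Let $B$ be the reduced inverse image of $B_0$. Near each point of $B$ one of the functions $u,v\in\OO(S)$ is unbounded, so $\rho(B\cap X^\circ)\subseteq R$. By \ref{prop:exact}, $\theta$ is exact along $B$.

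For general $(u_0,v_0)$, the map $t\mapsto(u_0t^{-l},v_0t^{-k})$ parametrizes a disc through a general point of $W$. Near that point $\theta$ is the sum of a holomorphic form and the differential of a meromorphic function. So its pull-back to the disc has zero residue. But $\theta_1$ pulls back to $-kl\,dt/t$, a contradiction.
\end{proof}

\subsection{Finite covers and plane curves}

\begin{proof}[Proof of \ref{thm:covers}]
By purity, the locus $R$ where $Z\to\C^2$ is not \'etale is a curve. The complement of a curve in a normal affine surface is affine \cite{Nag}. So \ref{thm:main} applies to $S=Z\setminus R$.
\end{proof}

The weaker condition (b$'$) gives information even in degree one.

\begin{corollary}
Let $\Delta\subseteq\C^2$ be a polynomial curve whose complement is of general type. Then $\oint_\gamma x\,dy\neq0$ for some loop $\gamma$ in $\Delta$.
\end{corollary}

\begin{proof}
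Take $Z=\C^2$ and $R=\Delta$. If all these integrals vanish, then (b$'$) holds, which contradicts \ref{thm:general}.
\end{proof}

\begin{example}
Both kinds of rulings occur in \ref{thm:main}. For $d\geq2$, the \'etale locus of the finite map $(s,t)\mapsto(s,t^d+st)$ is isomorphic to $\C^1\times\C^*$. For $Z=\{z^6=x^2+y^3\}$ and $R=\{z=0\}$, the surface $S$ is $\C^*$-ruled over an elliptic curve. So $S$ need not be rational.
\end{example}

\begin{remark}
Neither hypothesis of \ref{thm:main} can be dropped. Take $Z=\C^2$. A union $R$ of three general lines satisfies (a) but not (b). A general cubic $R$ satisfies (b) but not (a). In both cases $S$ is the complement in $\PP^2$ of an snc-divisor of degree four, so $\ovk(S)=2$.
\end{remark}

\end{document}
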